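# Asymptotic equivalence in regression with discontinuous noise: Poisson limits and sharp smoothness thresholds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study non-parametric regression on $[0,1]^d$ with a noise density having finitely many jumps, the leading example being multiplicative uniform noise. We determine when this model is asymptotically equivalent, in Le Cam's sense, to Poisson processes whose intensities jump across the graph of the regression function. Let $\beta$ be the Hölder smoothness. On the regular grid, equivalence holds if and only if $\beta>d^2$, and no deterministic design does better. Under uniform random design it holds if and only if $\beta>d$, except for step densities, for which it always holds. For $d/2<\beta\le d$ and a log-density that is smooth between the jumps, the limit consists of the Poisson processes together with an independent Gaussian white noise. This description fails for $\beta\le d/2$. For multiplicative uniform noise we also find the exact order of the Le Cam distance to the Poisson limit, under both designs and in every dimension.

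## 1. Introduction

Consider observations $(X_i,Y_i)$, $i=1,\dots,n$, where
$$Y_i=f(X_i)\,U_i. \tag{1.1}$$
The function $f:[0,1]^d\to(0,\infty)$ is unknown and the $U_i$ are independent and uniform on $[0,1]$. Taking logarithms and putting $\theta=\ln f$ gives a special case of the model
$$Y_i=\theta(X_i)+\xi_i, \tag{1.2}$$
namely the one where the i.i.d. errors $\xi_i$ have density $p(y)=e^y1_{\{y<0\}}$. We treat (1.2) for a general known density $p$, with $\theta$ in a Hölder ball $\Theta$ of smoothness $\beta>0$.

**Assumption A.** There are distinct points $s_1,\dots,s_K$ such that, on each open interval of their complement, $\sqrt p$ is Lipschitz and has a square integrable derivative. The limits $a_k=p(s_k-)$ and $b_k=p(s_k+)$ satisfy $a_1\ne b_1$.

The jumps may lie at the ends of the support or inside it. We write $I=4\int\{(\sqrt p)'\}^2$ for the Fisher information of the continuous pieces. Thus $I=0$ exactly when $p$ is a step function. In model (1.1) we have $K=1$, $a_1=1$, $b_1=0$ and $I=1$.

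Four experiments indexed by $\theta\in\Theta$ will be compared.

- $\mathcal D_n$ is model (1.2) with deterministic design points. The *regular grid* is $\{1/n^{1/d},2/n^{1/d},\dots,1\}^d$, with $n^{1/d}$ an integer.
- $\mathcal R_n$ is model (1.2) with i.i.d. uniform design points, independent of the errors.
- $\mathcal P_n$ consists of $K$ independent Poisson processes on $[0,1]^d\times\mathbb R$, with intensities
$$n\,\mu_k(y-\theta(x)),\qquad \mu_k(y)=a_k1_{\{y<0\}}+b_k1_{\{y\ge0\}}.$$
- $\mathcal G_n$ is the white noise model $dZ(x)=\sqrt{nI}\,\theta(x)\,dx+dW(x)$.

**Motivation.** Chichignoud [7] studied (1.1) on the regular grid. He showed that the pointwise minimax rate is $n^{-\beta/(\beta+d)}$, faster than the rate of linear smoothing, and that adaptation to $\beta$ costs a logarithm. Related results for one-sided errors are in [9, 11]. Other questions, such as efficient estimation of functionals and testing, have been studied in the Poisson boundary model [19, 20].

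For regular noise, one theorem connects all such questions: regression is asymptotically equivalent to Gaussian white noise [4, 5, 8]. For Gaussian errors and periodic Sobolev classes, $\beta>d/2$ suffices, both on the grid and under random design [18]. It is natural to ask for the corresponding theorem when the noise density jumps.

In parametric models with jumps, Poisson limits are classical [10, Chapter V]. The closest non-parametric result is that of Meister and Reiß [14]. They proved equivalence to two Poisson processes for $d=1$, deterministic design, smoothness $\beta>2$, and a density that is positive and Lipschitz on a compact interval. To our knowledge, neither the necessary smoothness nor the multivariate case has been determined. We settle both.

**Deterministic design.** On the regular grid, $\mathcal D_n$ and $\mathcal P_n$ are asymptotically equivalent if and only if $\beta>d^2$. For $\beta\le d^2$, equivalence fails for every deterministic design. In dimension one this lowers the condition of [14] to the sharp one, $\beta>1$.

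The quadratic threshold has a simple explanation. Put
$$h=n^{-1/(\beta+d)},\qquad \varepsilon=h^\beta,\qquad m=nh^d=1/\varepsilon,\qquad N=h^{-d}=n\varepsilon .$$
The data determine $\theta$ up to $\varepsilon$ and its gradient up to $\varepsilon/h$. Moving an observation horizontally by $n^{-1/d}$ therefore blurs its position relative to the graph by $n^{-1/d}\varepsilon/h$. The number of Poisson points in a strip of that height is of order
$$\varphi_n=n^{1-1/d}\varepsilon/h=n^{\frac{d^2-\beta}{d(\beta+d)}} .$$
We prove that this obstruction cannot be avoided by any method.

**Random design.** A random design removes this obstruction. What remains is the information in the continuous pieces of $p$, whose size is
$$\varrho_n=\sqrt n\,\varepsilon=n^{\frac{d-\beta}{2(\beta+d)}} .$$
If $I>0$, this is negligible exactly when $\beta>d$. For $d/2<\beta\le d$ we identify a limit of mixed type, $\mathcal P_n\otimes\mathcal G_n$. For model (1.1) the results are as follows.

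| Design | Limit | Equivalence holds if and only if | Order of the Le Cam distance |
|---|---|---|---|
| regular grid | $\mathcal P_n$ | $\beta>d^2$ | $1\wedge\varphi_n$ |
| uniform random | $\mathcal P_n$ | $\beta>d$ | $1\wedge\varrho_n$ |
| uniform random | $\mathcal P_n\otimes\mathcal G_n$ | $\beta>d/2$ | not determined |

Some of our tools have known origins. Localization by sample splitting and the coupling of likelihood ratios follow Nussbaum [15]. Reduction to the observations near the jumps is the idea behind [14]. The bound for the preliminary estimator uses a bracketing argument as in Wong and Shen [21]. Counting correct guesses to disprove equivalence is in the spirit of Brown and Zhang [6] and Ray and Schmidt-Hieber [17]. The main new ingredients are the decision problem of Section 5.1 and the multivariate coupling of Lemma 1.

Sections 2 and 3 state the results for deterministic and random design. Upper bounds are proved in Section 4 and lower bounds in Section 5. The Appendix contains the proofs of two auxiliary lemmas.

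## 2. Asymptotic equivalence under deterministic design

**Definition 1.** Let $\lfloor\beta\rfloor$ be the largest integer strictly below $\beta$. The norm $\|g\|_\beta$ is the maximum of the sup-norms of the partial derivatives of $g$ of order at most $\lfloor\beta\rfloor$ and the $(\beta-\lfloor\beta\rfloor)$-Hölder constants of those of order $\lfloor\beta\rfloor$. For a fixed $L>0$, we put $\Theta=\{\theta:[0,1]^d\to\mathbb R:\ \|\theta\|_\beta\le L\}$.

**Definition 2** (see [13]). For experiments $\mathcal E=(P_\theta)$ and $\mathcal F=(Q_\theta)$, let
$$\delta(\mathcal E,\mathcal F)=\inf_M\sup_{\theta\in\Theta}\mathrm{TV}(MP_\theta,Q_\theta),\qquad \Delta(\mathcal E,\mathcal F)=\delta(\mathcal E,\mathcal F)\vee\delta(\mathcal F,\mathcal E).$$
The infimum is over Markov kernels, and $\mathrm{TV}$ takes values in $[0,1]$. Two sequences of experiments are *asymptotically equivalent* if $\Delta\to0$.

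For any prior and any payoff with values in $[0,1]$, the best expected payoff in $\mathcal F$ exceeds that in $\mathcal E$ by at most $\delta(\mathcal E,\mathcal F)$.

Assumption A is in force throughout, and all bounds are for sufficiently large $n$. The positive constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $d,\beta,L,p$.

**Theorem 2.1.** *For every deterministic design,*
$$\delta(\mathcal D_n,\mathcal P_n)\ge c\,(1\wedge\varphi_n).$$
*If $\beta<d^2$, then $\delta(\mathcal D_n,\mathcal P_n)\to1$.*

**Remark 1.** The theorem says that the regression data cannot reproduce $\mathcal P_n$. It therefore also rules out every limit having $\mathcal P_n$ as a component, such as $\mathcal P_n\otimes\mathcal G_n$.

**Theorem 2.2.** *On the regular grid,*
$$\Delta(\mathcal D_n,\mathcal P_n)\le C(\varphi_n+\varrho_n).$$
*In model (1.1), $\Delta(\mathcal D_n,\mathcal P_n)\le C\varphi_n$.*

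**Remark 2.** Equivalence on the grid thus holds if and only if $\beta>d^2$. Since $\varrho_n\le\varphi_n$ for $d\ge2$, we have $\Delta(\mathcal D_n,\mathcal P_n)\asymp1\wedge\varphi_n$ for every noise when $d\ge2$, and for model (1.1) in every dimension. For $d=1$, $\beta>1$ and general noise, the two theorems place the distance between $c\varphi_n$ and $C\sqrt{\varphi_n}$.

**Remark 3.** In model (1.1) one usually assumes $\|f\|_\beta\le L$ and $f\ge A$, where $0<A<L$. The logarithms of these functions lie in a Hölder ball and include a translate of a smaller ball. All our results therefore hold for this class too.

## 3. Asymptotic equivalence under random design

We begin with the negative results.

**Theorem 3.1.** *Suppose that $I>0$. Then*

1. *$\delta(\mathcal P_n,\mathcal R_n)\ge c(1\wedge\varrho_n)$, and the left side tends to $1$ if $\beta<d$;*
2. *$\delta(\mathcal R_n,\mathcal G_n)\ge c(1\wedge n^{1/2-\beta/d})$, and the left side tends to $1$ if $\beta<d/2$.*

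The first bound has the right order.

**Theorem 3.2.** *We have $\Delta(\mathcal R_n,\mathcal P_n)\le C\varrho_n$. If $I=0$, then $\Delta(\mathcal R_n,\mathcal P_n)\le C\varepsilon\ln n$, which tends to zero for every $\beta>0$.*

For the mixed limit we need more regularity. The following condition holds in model (1.1).

**Assumption B.** On each interval of Assumption A, either $p\equiv0$, or $p>0$ and $\ln p$ has bounded first and second derivatives.

**Theorem 3.3.** *Under Assumption B, if $\beta>d/2$, then*
$$\Delta(\mathcal R_n,\mathcal P_n\otimes\mathcal G_n)\le C(n\varepsilon^3+\varepsilon)^{1/2}\ln^2n\longrightarrow0 .$$

**Remark 4.** When $I>0$, the second assertion of Theorem 3.1 shows that the condition $\beta>d/2$ is necessary. Hence, asymptotically, the noise enters only through the numbers $(a_k,b_k)$ when $\beta>d$, and only through these numbers and $I$ when $d/2<\beta\le d$.

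**Remark 5.** For $d<\beta\le d^2$, the random design experiment is equivalent to $\mathcal P_n$, although no sequence of its realizations, regarded as fixed designs, has this property.

## 4. Proofs of main results: upper bounds

Write $H^2(P,Q)=\int(\sqrt{dP}-\sqrt{dQ})^2$. Then $\mathrm{TV}\le H$, and $H^2$ is subadditive over products. We use three further facts.

**(F1)** Poisson processes with intensities $\lambda,\lambda'$ satisfy $\mathrm{TV}\le\int|\lambda-\lambda'|$ and $H^2\le\int(\sqrt\lambda-\sqrt{\lambda'})^2$.

**(F2)** Restrict $n$ i.i.d. points to a set of probability $q$. The resulting process is within total variation $q\wedge nq^2$ of the Poisson process with the same mean measure. This follows from the bound of [2] for the binomial count, since the conditional laws given the count agree.

**(F3)** Under Assumption A, the right-continuous version of $p$ has a finite variation measure $|dp|$. For $q=p$ or $q=\mu_1$, the envelope $q^{u}(y)=\sup_{|v|\le u}q(y-v)$ satisfies $\int(q^{u}-q)\le 2u\,|dq|(\mathbb R)$.

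### 4.1. Exponential inequality and localization

We split each experiment into two independent halves.

For the grid, let $[x]$ be the grid point obtained by rounding each coordinate of $x$ upwards. The sets $\{x:[x]=X_i\}$ are called *cells*. We divide the cells in two according to the parity of their first index, and divide the observations and the Poisson points accordingly.

For random design, we divide the sample into parts of sizes $n_1=\lfloor n/2\rfloor$ and $n_2=n-n_1$. By sufficiency, $\mathcal P_n$ is equivalent to $\mathcal P_{n_1}\otimes\mathcal P_{n_2}$, and the same holds for $\mathcal G_n$.

Partition $[0,1]^d$ into at most $N$ boxes $Q$ with sides between $h$ and $2h$. In the grid case we take them to be unions of cells. Let $x_Q$ be the centre of $Q$, and let $\|r\|_Q$ be the norm $\|r(x_Q+h\,\cdot)\|_\beta$ on the rescaled box.

**Proposition 1.** *From any half of the grid experiment, of $\mathcal R_n$ or of $\mathcal P_n$, one can construct an estimator $\hat\theta$, taking finitely many values and polynomial on each box, such that*
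$$\mathbb P_\theta\big(\|\theta-\hat\theta\|_Q>u\varepsilon\big)\le Ce^{-cu}$$
*for all $u>0$, all $Q$ and all $\theta\in\Theta$.*

*Proof.* Fix $Q$ and put
$$P_t(x)=\sum_{|j|\le\lfloor\beta\rfloor}t_j\Big(\frac{x-x_Q}{h}\Big)^j,\qquad t_j\in\varepsilon\mathbb Z\cap[-L-1,L+1].$$
By Taylor's formula, some $t^*$ satisfies $\|\theta-P_{t^*}\|_Q\le C_1\varepsilon$.

In regression let $q=p$. In the Poisson experiment let $q=\mu_1$, and use only the first process, restricted to a strip $|y|\le C$ containing the graphs of $\theta$ and of all the $P_t$. Let $\nu$ be the mean measure of the design on $Q$ in the given half. In the Poisson case, $\nu$ is the corresponding multiple of Lebesgue measure on the relevant part of $Q$. We have $\nu(Q)\asymp m$. Riemann approximation and the equivalence of norms on polynomials give
$$\int_Q|P_t-P_{t^*}|\,d\nu\ge cm|t-t^*| .$$

Put
$$q_t=q(y-P_t(x)),\qquad q_\theta=q(y-\theta(x)),\qquad q_t^+=q^{C_1\varepsilon}(y-P_t(x)).$$
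Let $\ell_t$ be the product of $q_t^+$ over the observed points above $Q$. In the Poisson case, multiply it by $\exp(-\iint q_t\,dy\,d\nu)$. Define $\ell_\theta$ in the same way, with $q_\theta$ in place of both $q_t^+$ and $q_t$. Let $\hat t$ maximize $\ell_t$, and set $\hat\theta=P_{\hat t}$ on $Q$.

Since $q_{t^*}^+\ge q_\theta$ and $\varepsilon\nu(Q)\lesssim1$, we have $\ell_{t^*}\ge c\,\ell_\theta$. Markov's inequality gives, for all the sampling schemes,
$$\mathbb P_\theta(\hat t=t)\le C\,\mathbb E_\theta\sqrt{\ell_t/\ell_\theta}\le C\exp\Big\{\iint\Big(\sqrt{q_t^+q_\theta}-\tfrac12q_t-\tfrac12q_\theta\Big)dy\,d\nu\Big\}.$$
The integrand is at most $(q_t^+-q_t)-\frac14(\sqrt{q_t}-\sqrt{q_\theta})^2$. By (F3), the first term has $y$-integral $O(\varepsilon)$. Moreover,
$$\int(\sqrt{q_t}-\sqrt{q_\theta})^2dy\ge c\,|P_t(x)-\theta(x)| .$$
For $q=\mu_1$ this is immediate. For $q=p$ and small shifts, it follows from the jump at $s_1$. For the remaining bounded range of shifts, it follows by continuity, because distinct translates of a density are different.

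Consequently $\mathbb P_\theta(\hat t=t)\le C\exp(-c|t-t^*|/\varepsilon)$. Summing over the lattice and using $\|\theta-\hat\theta\|_Q\lesssim\varepsilon+|\hat t-t^*|$ completes the proof. ∎

Put $r=\theta-\hat\theta$ and $w=C_0\varepsilon\ln n$. For $C_0$ large, Proposition 1 gives
$$\mathbb P_\theta\Big(\max_Q\|r\|_Q>w\Big)\le1/n,\qquad \mathbb E_\theta\|r\|_Q^2\lesssim\varepsilon^2. \tag{4.1}$$

We say that two experiments have *local error* $e(r)$ if the following holds. For each fixed value of $\hat\theta$ there are Markov kernels in both directions whose total variation errors at $\theta$ are at most $e(r)$ whenever $\max_Q\|r\|_Q\le w$.

Suppose that the corresponding halves of $\mathcal E=\mathcal E_1\otimes\mathcal E_2$ and $\mathcal F=\mathcal F_1\otimes\mathcal F_2$ have local error $e$. Compute $\hat\theta$ from $\mathcal E_1$ to pass between $\mathcal E_1\otimes\mathcal E_2$ and $\mathcal E_1\otimes\mathcal F_2$. Then compute it from $\mathcal F_2$ to pass between the latter and $\mathcal F_1\otimes\mathcal F_2$. This yields
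$$\Delta(\mathcal E,\mathcal F)\le2\sup\mathbb E_\theta\,e(r)+2/n, \tag{4.2}$$
where the supremum is over $\theta$ and the two estimators.

### 4.2. Local approximation

Put $V(r)=n\int|r(x)-r([x])|\,dx$.

**Proposition 2.** *Corresponding halves of the regression experiment and of $\mathcal P_n$ have the following local errors, up to a constant factor:*

1. *$\{\sum_ir^2(X_i)\}^{1/2}+nw^2+V(r)$ on the grid;*
2. *$V(r)$ on the grid in model (1.1);*
3. *$\{n\int r^2\}^{1/2}+nw^2+w$ under random design;*
4. *$w$ under random design, if $I=0$.*

*Proof.* Subtract $\hat\theta(x)$ from all vertical coordinates, so that $\theta$ is replaced by $r$, with $|r|\le w$. The Poisson points with $|y|>w$ then have a law free of $\theta$, so they can be discarded or simulated.

Let $\mathcal W=\bigcup_k(s_k-w,s_k+w)$. For large $n$ these intervals are disjoint. Let $T$ record the residuals that fall in $\mathcal W$, each with its design point, its index $k$ and its position relative to $s_k$.

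$1^\circ$. *Reconstruction from $T$.* If $y\notin\mathcal W$ and $|u|\le w$, no $s_k$ lies strictly between $y$ and $y-u$. By the Cauchy–Schwarz inequality,
$$\int_{\mathcal W^c}\big(\sqrt{p(y-u)}-\sqrt{p(y)}\big)^2dy\le Iu^2/4. \tag{4.3}$$
On the grid, replace each unrecorded residual by a draw from $p$ conditioned on $\mathcal W^c$. Under random design, also draw its design point uniformly, and put the sample in random order.

The set $\mathcal W^c$ has probability $1-O(w)$, so normalizing the restricted densities changes (4.3) by at most a constant factor. The total variation error of this reconstruction is therefore $\lesssim\{I\sum_ir^2(X_i)\}^{1/2}$ on the grid, and $\lesssim\{In\int r^2\}^{1/2}$ under random design.

$2^\circ$. *Poisson approximation of $T$.* For $|y|,|u|\le w$,
$$|p(s_k+y-u)-\mu_k(y-u)|\lesssim w,$$
and the difference vanishes if $I=0$. Under random design, (F2) and (F1) show that $T$ is within $C(w+nw^2)$ of the Poisson processes restricted to $|y|<w$. If $I=0$, the bound is $Cw$. This proves assertions 3 and 4.

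On the grid, apply (F2) and (F1) to each observation separately. Then $T$ is within $Cnw^2$ of independent Poisson processes on the segments $\{X_i\}\times(-w,w)$, with intensities $\mu_k(y-r(X_i))$.

$3^\circ$. *Removal of the grid.* Spread each point uniformly over its cell. Rounding reverses this operation. The new intensities are $n\mu_k(y-r([x]))$, and their $L_1$-distance from $n\mu_k(y-r(x))$ is at most $|a_k-b_k|V(r)$. Assertion 1 follows from (F1).

In model (1.1), the variable $r(X_i)+\xi_i$ has the law of the highest point of a unit Poisson process on $(-\infty,r(X_i))$. Given that point, the law of the remaining points is free of $r$. Steps $1^\circ$ and $2^\circ$ can thus be replaced by an exact equivalence, which proves assertion 2. ∎

### 4.3. Proof of Theorems 2.2 and 3.2

The bounds involving $\varphi_n$ are trivial unless $\beta>d^2$. The bound $C\varrho_n$ is trivial unless $\beta>d$.

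If $\beta>1$ and $x\in Q$, then $|r(x)-r([x])|\lesssim n^{-1/d}\|r\|_Q/h$. So (4.1) gives $\mathbb E_\theta V(r)\lesssim\varphi_n$. It also bounds the expectations of the square roots in Proposition 2 by $C\varrho_n$.

If $\beta>d$, then $nw^2\asymp\varrho_n^2\ln^2n$ and $w$ are both $o(\varrho_n)$. Finally, $1/n$ is smaller than each of $\varphi_n$, $\varrho_n$ and $w$. Both theorems now follow from (4.2) and Proposition 2. ∎

### 4.4. Proof of Theorem 3.3

We need the following coupling, which is proved in the Appendix.

**Lemma 1.** *Let $\beta>d/2$ and $M\ge2$. Let $\pi$ be a measure of mass at most one on $[-C_2,C_2]$, with $\sigma^2=\int v^2\pi(dv)\ge c_2>0$. Let $(x_i,v_i)$ be a Poisson process on $[0,1]^d\times\mathbb R$ with intensity $M\,dx\,\pi(dv)$, and put*
$$S(g)=\sum_iv_ig(x_i)-\mathbb E\sum_iv_ig(x_i).$$
*This process can be coupled with a Gaussian white noise $B$, with $\operatorname{Var}B(g)=M\sigma^2\int g^2$, so that for every $g$*
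$$\mathbb E\{S(g)-B(g)\}^2\le C\|g\|_\beta^2\ln^2M .$$
*Here $C$ depends only on $d,\beta,c_2,C_2$.*

By Theorem 3.2 we may assume $I>0$. Let $n_0\in\{n_1,n_2\}$ and $n'=n_0\pm\sqrt n\ln n$. Consider the Poisson process with intensity $n'p(y-\theta(x))$. With the minus sign, it can be obtained from $\mathcal R_{n_0}$ by keeping a Poisson number of observations. With the plus sign, it yields $\mathcal R_{n_0}$ after discarding points. Each operation fails with probability at most $1/n$.

It therefore suffices to bound, for either sign, the local error between this process and $\mathcal P_{n_0}\otimes\mathcal G_{n_0}$. Subtract $\hat\theta$ as before. The restrictions of the process to $\mathcal W$ and to $\mathcal W^c$ are independent.

$1^\circ$. *Points in $\mathcal W$.* Since $\sqrt p$ is Lipschitz on each piece, (F1) bounds the squared Hellinger distance to the restricted processes of $\mathcal P_{n_0}$ by
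$$C\{nw^3+(\sqrt{n'}-\sqrt{n_0})^2w\}\lesssim nw^3+w\ln^2n .$$

$2^\circ$. *Points in $\mathcal W^c$.* Put $\psi=-p'/p$ where $p>0$, and $\psi=0$ elsewhere. By Assumption B, on $\mathcal W^c$,
$$p(y-r)=p(y)\exp\{r\psi(y)+O(w^2)\}.$$
At a cost of $O(nw^4)$ in $H^2$, we replace the intensity by $n'p(y)e^{r(x)\psi(y)}$. Put $I_w=\int_{\mathcal W^c}\psi^2p=I-O(w)$.

Fix a box $Q$. The likelihood ratio $\Lambda$ of the points above $Q$, relative to $r=0$, satisfies
$$\ln\Lambda=S(r)-\tfrac12n'I_w\int_Qr^2+O(mw^3).$$
Here $S(r)$ is the sum of $r(x)\psi(y)$ over these points, centred under $r=0$, and the remainder is deterministic. The Gaussian experiment on $Q$ with drift $\sqrt{n'I_w}\,r$ has likelihood ratio $\Lambda'$ given by
$$\ln\Lambda'=B(r)-\tfrac12n'I_w\int_Qr^2 .$$
Map $Q$ affinely onto the unit cube and apply Lemma 1 with $M=n'|Q|\asymp m$. This couples the two observations under $r=0$, by a coupling that does not depend on $r$, in such a way that
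$$\mathbb E(\ln\Lambda-\ln\Lambda')^2\lesssim w^2\ln^2n+m^2w^6\lesssim w^2\ln^2n .$$

For $1\le j\le5\ln n$, the Poisson and Gaussian exponential formulas give
$$\mathbb E\Lambda^j\vee\mathbb E\Lambda'^j\le\exp(Cj^2mw^2)\le2 .$$
Hence $\mathbb P(\Lambda\vee\Lambda'>e)\le4n^{-5}$. Off this event, $|\sqrt\Lambda-\sqrt{\Lambda'}|\le|\ln\Lambda-\ln\Lambda'|$. On it, we use the Cauchy–Schwarz inequality. We obtain
$$\mathbb E(\sqrt\Lambda-\sqrt{\Lambda'})^2\lesssim w^2\ln^2n+n^{-5/2}.$$

Use the conditional laws of the coupling as Markov kernels, independently over the boxes. Applied to the Poisson observation on $Q$, the kernel produces a pair with law $\Lambda\cdot\mathbb P$. The second marginal of $\Lambda'\cdot\mathbb P$ is the desired Gaussian law. The same holds with the roles reversed. In either direction, the total squared Hellinger error is therefore
$$\lesssim N(w^2\ln^2n+n^{-5/2})\lesssim n\varepsilon^3\ln^4n+n^{-3/2}.$$

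$3^\circ$. *Conclusion.* Changing the drift from $\sqrt{n'I_w}\,r$ to $\sqrt{n_0I}\,r$ costs $O(nw^4+w^2\ln^2n)$ in $H^2$. Adding back $\sqrt{n_0I}\,\hat\theta$ gives $\mathcal G_{n_0}$. The local error is thus at most $C(n\varepsilon^3+\varepsilon)^{1/2}\ln^2n$, and (4.2) applies. Finally, $n\varepsilon^3=n^{(d-2\beta)/(\beta+d)}$ tends to zero at a polynomial rate. ∎

## 5. Proofs of lower bounds

Let $\chi$ be a smooth function with $0\le\chi\le1$, supported in $(-1/2,1/2)^d$ and equal to one on $[-1/4,1/4]^d$. Below, $c_0>0$ is chosen so small that all the constructed functions belong to $\Theta$.

### 5.1. Proof of Theorem 2.1

$1^\circ$. *The prior.* The unit cube contains at least $N/2$ disjoint cubes of side $h$. At least $N/4$ of them contain at most $4m$ design points each. Select $J\le N/4$ such cubes; the value of $J$ is fixed in step $5^\circ$.

In the $j$th cube, with centre $x_j$, use the coordinate $t=(x-x_j)/h$ and put
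$$\theta_z(x)=\eta\,\chi(t)\,(z_0+\langle z',t\rangle),\qquad \eta=c_0\varepsilon .$$
The parameter $z=(z_0,z')$ has the uniform law $\pi$ on $[-3d,3d]\times[-1,1]^d$, independently in different cubes. Elsewhere $\theta=0$. Note that $|\theta_z|\le4d\eta$.

$2^\circ$. *The decision problem.* Put $\zeta=cm^{-1/d}$. Let $F_j$ be the set of $t\in[-1/4,1/4]^d$ at distance at least $\zeta$ from the rescaled design points of the cube. For $c$ small, $|F_j|\ge2^{-d-1}$.

Let $\sigma=\kappa\zeta$, with $\kappa\in(0,1)$ to be chosen. The constants below do not depend on $\kappa$. In each cube the statistician either abstains and receives $R_j=0$, or chooses $(t,u)\in F_j\times[-1,1]$ and receives
$$R_j=\operatorname{sign}(a_1-b_1)\,\{1_A(z)-1_A(z+\sigma e_0)\},$$
where $e_0=(1,0,\dots,0)$ and
$$A=\{z:\ z'\in[-1,1]^d,\ 0<z_0+\langle z',t\rangle-u<\sigma\}.$$
Both $A$ and $A-\sigma e_0$ lie in the support of $\pi$ and have probability $\sigma/(6d)$. The action is thus a bet on a jump of the posterior density across a hyperplane that corresponds to a location away from the design.

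$3^\circ$. *The Poisson experiment.* Look at the first process above the cube, in the strip $|y|\le4d\eta$. Suppose it has exactly one point $(x,y)$ there, with $t\in F_j$ and $|y|\le\eta$. In that case choose $(t,y/\eta)$, and otherwise abstain.

Let $\lambda(z)$ be the mean number of points in this region. Then $\lambda(z)\lesssim1$ and $|\lambda(z)-\lambda(z-\sigma e_0)|\lesssim\sigma$. The observed point lies below the graph if $z\in A$ and above it if $z\in A-\sigma e_0$. Hence
$$\mathbb ER_j=\operatorname{sign}(a_1-b_1)\,nh^d\int_{F_j}\int_{-\eta}^{\eta}\int_A\big(a_1e^{-\lambda(z)}-b_1e^{-\lambda(z-\sigma e_0)}\big)\,\pi(dz)\,dy\,dt .$$
Since $nh^d\eta=c_0$ and $\sigma\to0$, the rewards of this rule are independent and satisfy
$$\mathbb ER_j\ge c_1\sigma,\qquad \mathbb ER_j^2\le C\sigma. \tag{5.1}$$

$4^\circ$. *The regression experiment.* Let $\mathbf y=(y_i)$ be the observations in the $j$th cube, at rescaled design points $t_i$. Their likelihood is $L(z,\mathbf y)=\prod_ip(y_i-\theta_z(X_i))$. Put
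$$\alpha_j=\sup_{t,u}\big|\mathbb E(R_j\mid\mathbf y)\big|,\qquad v_j=\sup_{t,u}\mathbb E(R_j^2\mid\mathbf y).$$
We claim that
$$\mathbb E\alpha_j\le C\kappa\sigma,\qquad \mathbb Ev_j\le C\sigma. \tag{5.2}$$

Write $p^+=p^{4d\eta}$. By (F3), $(\int p^+)^{4m}\le C$. Since $L(z,\mathbf y)\le\prod_ip^+(y_i)$, the second bound follows.

For the first, we have
$$\mathbb E\alpha_j\le\int\sup_{t,u}\int_A|L(z,\mathbf y)-L(z-\sigma e_0,\mathbf y)|\,\pi(dz)\,d\mathbf y .$$
By telescoping, the difference of likelihoods is at most
$$\sum_i\big|p(y_i-\theta_z(X_i))-p(y_i-\theta_{z-\sigma e_0}(X_i))\big|\prod_{l\ne i}p^+(y_l).$$
Terms with $\chi(t_i)=0$ vanish. In the others, the absolute value is bounded by the $|dp|$-measure of the interval between the two arguments.

Fix a real number $v$. It can lie in that interval only if $|y_i-v|\le4d\eta$ and $z_0+\langle z',t_i\rangle$ belongs to a certain interval of length $\sigma$. If also $z\in A$, then $\langle z',t_i-t\rangle$ is confined to an interval of length $2\sigma$. As $|t_i-t|\ge\zeta$, this has probability $\lesssim\sigma/\zeta=\kappa$. Given $z'$, the condition $z\in A$ has probability $\lesssim\sigma$. Fubini's theorem gives, uniformly in $(t,u)$,
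$$\int_A|L(z,\mathbf y)-L(z-\sigma e_0,\mathbf y)|\,\pi(dz)\lesssim\kappa\sigma\sum_i|dp|\big([y_i-4d\eta,y_i+4d\eta]\big)\prod_{l\ne i}p^+(y_l).$$
The integral of the right side over $\mathbf y$ is $\lesssim\kappa\sigma m\eta\lesssim\kappa\sigma$. This proves (5.2).

Now consider any decision rule, possibly randomized and using all the data. Given the data and the actions, the $R_j$ are independent, with means at most $\alpha_j$ and second moments at most $v_j$. The pairs $(\alpha_j,v_j)$ are independent across cubes.

$5^\circ$. *Conclusion.* Put $R=\sum_{j\le J}R_j$ and note that $N\zeta\asymp\varphi_n$.

First take $\kappa$ to be a small constant and $J=\lfloor N/4\rfloor\wedge\lfloor1/\zeta\rfloor$, so that $J\sigma\le\kappa$. Let $\bar R$ be $R$ truncated to $[-1,1]$. We have $|\bar R-R|\le\sum_{j\ne l}R_j^2R_l^2$. The expectation of this sum is at most $C(J\sigma)^2\le C\kappa J\sigma$, both for the rule of step $3^\circ$ and for every regression rule.

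By (5.1) and (5.2), the Poisson rule beats every regression rule in $\mathbb E\bar R$ by at least $(c_1-C\kappa)J\sigma$. The payoff $(1+\bar R)/2$ therefore gives
$$\delta(\mathcal D_n,\mathcal P_n)\gtrsim J\zeta\asymp1\wedge\varphi_n .$$

If $\beta<d^2$, take $J=\lfloor N/4\rfloor$ and let $\kappa\to0$ so slowly that $J\sigma\to\infty$. Use the payoff $1\{R\ge c_1J\sigma/2\}$. For the Poisson rule, its expectation tends to one by Chebyshev's inequality. For any regression rule, apply Markov's inequality to $\sum_j\alpha_j$ and Chebyshev's inequality to $R$ minus its conditional mean. The expected payoff is at most $C\kappa+C/(J\sigma)$, which tends to zero. ∎

### 5.2. Proof of Theorem 3.1

Both assertions follow from the next lemma, proved in the Appendix.

**Lemma 2.** *Let the parameter be determined by independent bits $z_1,\dots,z_J$, where $J\to\infty$. Suppose that $\mathcal E$ and $\mathcal F$ each consist of independent components, the $j$th depending only on $z_j$. Suppose that no rule in $\mathcal E$ guesses $z_j$ with probability above $q$, while a rule based on the $j$th component of $\mathcal F$ succeeds with probability at least $q+\eta$. If $q\ge1/2$ stays bounded away from one, then*
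$$\delta(\mathcal E,\mathcal F)\ge c(1\wedge\eta\sqrt J).$$
*If $\eta\sqrt J\to\infty$, then $\delta(\mathcal E,\mathcal F)\to1$.*

**First assertion.** Take $J\asymp N$ disjoint cubes of side $h$. Put $\theta=\sum_jz_jg_j$, where $g_j(x)=c_0\varepsilon\chi((x-x_j)/h)$. The number $\lambda=n\int g_j$ is a positive constant.

In $\mathcal P_n$, a sufficient statistic for $z_j$ is the vector $\mathbf T=(T_1,\dots,T_K)$ of counts in the region $0<y<g_j(x)$. These counts are independent Poisson variables, with means $b_k\lambda$ if $z_j=0$ and $a_k\lambda$ if $z_j=1$. Choose the prior probabilities $\pi_0,\pi_1$ so that
$$\pi_0e^{-\lambda\sum b_k}=\pi_1e^{-\lambda\sum a_k}=:\varpi>0 .$$
On $\{\mathbf T=0\}$ the two values of $z_j$ are then equally likely. This event contributes exactly $\varpi$ to the Bayes success probability $q$, and $q\le1-\varpi$.

From $\mathcal R_n$ we can generate a Poisson process with intensity $n'p(y-\theta(x))$, where $n'=n-\sqrt n\ln n$, with failure probability at most $1/n$. Let $T_k'$ be its count in the region $s_k<y<s_k+g_j(x)$. Under either value of $z_j$, the means of $T_k'$ and $T_k$ differ by
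$$O(\varepsilon+n^{-1/2}\ln n)=o(\sqrt\varepsilon).$$

Since $I>0$, there is an interval $[u,v]$ containing no $s_k$ with $p(u)\ne p(v)$. Let $T_0'$ be the number of points above the $j$th cube with $y\in[u,v]$. It is independent of $\mathbf T'=(T_1',\dots,T_K')$ given $z_j$, and is Poisson with mean of order $m$. Changing $z_j$ from $0$ to $1$ changes this mean by $(p(u)-p(v))\lambda+o(1)$. Its two laws are therefore at total variation distance at least $cm^{-1/2}=c\sqrt\varepsilon$.

If $\mathbf T'\ne0$, apply the Bayes rule of $\mathcal P_n$ to $\mathbf T'$. If $\mathbf T'=0$, use the likelihood ratio test based on $T_0'$, with threshold one. This rule succeeds with probability at least $q+c\varpi\sqrt\varepsilon-o(\sqrt\varepsilon)$. Since $\sqrt{J\varepsilon}\asymp\varrho_n$ and $1/n=o(\varrho_n)$, Lemma 2 proves the first assertion.

**Second assertion.** Let $\ell=(\kappa/n)^{1/d}$, with $\kappa>0$ small. Take $J\asymp n/\kappa$ disjoint cubes of side $\ell$, fair bits $z_j$, and $g_j(x)=c_0\ell^\beta\chi((x-x_j)/\ell)$.

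The experiment $\mathcal R_n$ can be generated from a Poisson process with intensity $2np(y-\theta(x))$, with exponentially small failure probability. By (F1) and the bounded variation of $p$, the two laws of this process above one cube are at total variation distance at most
$$Cn\int g_j\le C\kappa\ell^\beta .$$
In $\mathcal G_n$ the corresponding distance is at least
$$c\Big(nI\int g_j^2\Big)^{1/2}\ge c\sqrt\kappa\,\ell^\beta .$$
Fix $\kappa$ so small that the second bound is at least twice the first. The Bayes success probabilities then differ by at least $c\ell^\beta$. Since $\sqrt J\,\ell^\beta\asymp n^{1/2-\beta/d}$, Lemma 2 completes the proof. ∎

## 6. Appendix

### 6.1. Proof of Lemma 1

We interpolate between the Gaussian and Poisson laws and bound the velocity of a transport along this path, as in [3, 16]. The velocity is chosen so that each resolution level involves only itself and coarser levels. This plays the role of the dyadic scheme in [12]. We may assume $\|g\|_\beta\le1$.

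$1^\circ$. *Finite-dimensional reduction.* Let $V_l\subset L_2([0,1]^d)$ consist of the functions that are polynomials of degree at most $\lfloor\beta\rfloor$ on each dyadic cube of side $2^{-l}$. Put $E_0=V_0$ and $E_l=V_l\ominus V_{l-1}$. Choose $J$ with $2^{2J\beta}\asymp M$, and regard $V_J$ as a Euclidean space.

Let $g_l$ be the projection of $g$ on $E_l$. Local Taylor approximation gives
$$\|g_l\|_\infty\lesssim2^{-l\beta},\qquad \Big\|g-\sum_{l\le J}g_l\Big\|_\infty\lesssim M^{-1/2}.$$
The remainder thus contributes $O(1)$ to the variances of $S(g)$ and $B(g)$. It suffices to treat $\bar g=\sum_{l\le J}g_l$.

Let $k_l(x)\in E_l$ represent evaluation at $x$ on $E_l$, so that $|k_l(x)|^2\lesssim2^{ld}$. For a point $(x,v)$, put $A_l=vk_l(x)$ and $A=\sum_{l\le J}A_l$. With $\omega=dx\,\pi(dv)$, we have
$$\int A\otimes A\,d\omega=\sigma^2\,\mathrm{Id}.$$

Fix $\beta'\in(d/2,\beta)$. Let $\Gamma$ be a centred Gaussian vector whose covariance is $2^{2l\beta'}\mathrm{Id}$ on $E_l$, with independent levels. Then
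$$\operatorname{Var}\langle\Gamma,\bar g\rangle\lesssim\sum_l2^{2l(\beta'-\beta)}\lesssim1. \tag{6.1}$$

$2^\circ$. *Interpolation.* For $t\in[0,1]$, let $\Xi_t$ be the sum of two independent vectors. The first is the centred sum of the vectors $A$ over a Poisson process with intensity $tM\omega$. The second is a centred Gaussian vector $G_t$ with covariance
$$\Sigma_t=(1-t)M\sigma^2\,\mathrm{Id}+\operatorname{Cov}\Gamma .$$
Thus $\Xi_0$ has the law of the projection of $B$ on $V_J$ plus an independent copy of $\Gamma$. The same holds for $\Xi_1$, with $S$ in place of $B$.

Put $F(u)=e^{iu}-1-iu+u^2/2$. The characteristic function of $\Xi_t$ satisfies
$$\partial_t\mathbb Ee^{i\langle\xi,\Xi_t\rangle}=M\int F(\langle\xi,A\rangle)\,d\omega\ \cdot\ \mathbb Ee^{i\langle\xi,\Xi_t\rangle}.$$
Let $A_{l,s}=A_0+\dots+A_{l-1}+sA_l$. Since $F(0)=0$ and $F'(u)=i(e^{iu}-1-iu)$, telescoping over the levels gives
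$$F(\langle\xi,A\rangle)=\sum_{l\le J}i\langle\xi,A_l\rangle\int_0^1\big(e^{i\langle\xi,A_{l,s}\rangle}-1-i\langle\xi,A_{l,s}\rangle\big)\,ds .$$

For $b\in V_J$, define
$$e_t(b)=\exp\big\{\langle b,\Sigma_t^{-1}G_t\rangle-\tfrac12\langle b,\Sigma_t^{-1}b\rangle\big\}-1-\langle b,\Sigma_t^{-1}G_t\rangle .$$
Gaussian change of measure and integration by parts give
$$\mathbb E\big[e_t(b)e^{i\langle\xi,G_t\rangle}\big]=\big(e^{i\langle\xi,b\rangle}-1-i\langle\xi,b\rangle\big)\,\mathbb Ee^{i\langle\xi,G_t\rangle},$$
$$\mathbb E[e_t(b)e_t(b')]=e^{\gamma}-1-\gamma,\qquad \gamma=\langle b,\Sigma_t^{-1}b'\rangle. \tag{6.2}$$
Put
$$\tau_t=\sum_{l\le J}\tau_{t,l},\qquad \tau_{t,l}=M\int_0^1\!\!\int A_l\,e_t(A_{l,s})\,d\omega\,ds .$$
The preceding identities show that
$$\partial_t\mathbb Ee^{i\langle\xi,\Xi_t\rangle}=\mathbb E\big[i\langle\xi,\tau_t\rangle e^{i\langle\xi,\Xi_t\rangle}\big].$$
In other words, the laws of $\Xi_t$ solve the continuity equation with velocity $u_t(\cdot)=\mathbb E(\tau_t\mid\Xi_t=\cdot)$. The space is finite dimensional and $\Sigma_t\ge\mathrm{Id}$, so $\sup_t\mathbb E|\tau_t|^2<\infty$.

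We now use the superposition principle [1, Theorem 8.2.1]. It states that a weakly continuous solution of the continuity equation, with square integrable velocity, is the family of marginal laws of a random absolutely continuous curve that follows this velocity. Denote the curve by $(\tilde\Xi_t)$. It does not depend on $g$. By the inequalities of Minkowski and Jensen,
$$\|\langle\tilde\Xi_1-\tilde\Xi_0,\bar g\rangle\|_{L_2(\mathbb P)}\le\sum_{l\le J}\int_0^1\|\langle\tau_{t,l},\bar g\rangle\|_{L_2(\mathbb P)}\,dt. \tag{6.3}$$

$3^\circ$. *The velocity bound.* Take $b=A_{l,s}$ and $b'=A'_{l,s'}$ in (6.2), where the prime refers to a second point $(x',v')$. Then
$$|\gamma|\lesssim\sum_j2^{j(d-2\beta')}\lesssim1,$$
and so $0\le e^\gamma-1-\gamma\lesssim\gamma^2$.

The operator $\int A_{l,s}\otimes A_{l,s}\,d\omega$ is bounded by $\sigma^2$ times the projection on $V_l$. Also $\|\Sigma_t^{-1}\|\lesssim\{(1-t)M+1\}^{-1}$. Hence
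$$\iint\gamma^2\,d\omega\,d\omega'\lesssim\frac{\dim V_l}{\{(1-t)M+1\}^2}\lesssim\frac{2^{ld}}{\{(1-t)M+1\}^2}.$$
Since $|\langle A_l,\bar g\rangle|=|vg_l(x)|\lesssim2^{-l\beta}$, we obtain
$$\|\langle\tau_{t,l},\bar g\rangle\|_{L_2(\mathbb P)}\lesssim\frac{M\,2^{l(d/2-\beta)}}{(1-t)M+1}.$$
As $\beta>d/2$, the right side of (6.3) is $O(\ln M)$.

Finally, given $(\tilde\Xi_0,\tilde\Xi_1)$, draw $B$ and its copy of $\Gamma$ from their conditional law given $\Xi_0=\tilde\Xi_0$. Draw the Poisson process and its copy of $\Gamma$ from their conditional law given $\Xi_1=\tilde\Xi_1$. The lemma follows from (6.1), (6.3) and the triangle inequality. ∎

### 6.2. Proof of Lemma 2

Use the payoff that equals one when at least $k$ bits are guessed correctly. Given the data of $\mathcal E$, the bits are independent. The coordinatewise Bayes rule therefore maximizes this payoff, and its number of correct guesses is stochastically at most $\mathrm{Bin}(J,q)$. In $\mathcal F$, the given rule yields a number stochastically at least $\mathrm{Bin}(J,q+\eta)$. Thus, for every $k$,
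$$\delta(\mathcal E,\mathcal F)\ge\mathbb P\{\mathrm{Bin}(J,q+\eta)\ge k\}-\mathbb P\{\mathrm{Bin}(J,q)\ge k\}.$$
If $\eta\sqrt J\to\infty$, take $k=\lceil J(q+\eta/2)\rceil$ and apply Chebyshev's inequality.

For the general bound, decrease $\eta$ if necessary so that $\eta\le J^{-1/2}$, and take $k=\lceil Jq\rceil$. For $u\in[q,q+\eta]$, Stirling's formula gives
$$\partial_u\mathbb P\{\mathrm{Bin}(J,u)\ge k\}=J\,\mathbb P\{\mathrm{Bin}(J-1,u)=k-1\}\ge c\sqrt J .$$
Integrating over $u$ completes the proof. ∎
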